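\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\title{On the true form of Ramanujan's claims on the tau function and on sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Ramanujan's integral formulae for the number of $n\le x$ with $q\nmid\tau(n)$, and for the number of sums of two squares, are known to be wrong. We show what should replace them. For every modular form of integral weight and every modulus we give a main term with error $O(x^{31/32+\epsilon})$, using the recent zero-free half-planes, and we prove that Ramanujan's integral never has the accuracy he claimed. For sums of two squares and for $q=3,7,23$ we show, on the Riemann hypothesis for a quadratic field, that the error has exact order $\sqrt x/\log^{3/2}x$ in mean square. The bound in his second letter to Hardy then holds for almost all $x$.
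\end{abstract}

\section{Introduction}
In January 1913 Ramanujan told Hardy that the sums of two squares up to $x$ are counted by a constant multiple of $\int^x dy/\sqrt{\log y}$, up to a very small error $\theta(x)$. In his second letter he gave the order of $\theta(x)$ as $\sqrt x/\sqrt{\log x}$ \cite[pp. 24, 56]{bera}. The theme returns in his manuscript on the partition and tau functions \cite{bono}. Let $q$ be one of $3,5,7,23,691$, and let $t_n$ be $1$ or $0$ according as $q\nmid\tau(n)$ or $q\mid\tau(n)$. He asserts that, for suitable $C$ and $\delta$,
\begin{equation}\label{claim}
\sum_{n\le x}t_n=C\int_2^x\frac{dy}{\log^{\delta}y}+O\Big(\frac{x}{\log^r x}\Big)\quad\mbox{for every }r.
\end{equation}

The leading terms are right, by Landau's method; see Watson \cite{watson} and Serre \cite{serre}. The second order terms are not. This was shown for sums of two squares by Shanks \cite{shanks}, and for the five primes by Moree \cite{moree}, both correcting Stanley \cite{stanley}. These disproofs concern the choice of integrand. They leave open whether the counting functions are as regular as Ramanujan believed.

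Serre \cite{serre} gave asymptotic expansions in powers of $1/\log x$ for all eigenforms. Odoni \cite{odoni} developed the method for Frobenian multiplicative functions in general, and Bella\"iche and Soundararajan \cite{bs} found the leading term for forms modulo a prime that need not be eigenforms. None of these results saves a power of $x$. For sums of two squares an error $O(x^{1/2+\epsilon})$ is known on the generalized Riemann hypothesis \cite[Appendix B]{gr}, \cite{ddns}.

In this paper we prove three things.
\begin{itemize}
\item For every modular form of integral weight, every modulus and every residue class, the counting function has an explicit main term with error $O(x^{31/32+\epsilon})$. For Ramanujan's five primes the exponent is $7/8$ (Theorems \ref{tau} and \ref{forms}).
\item Formula (\ref{claim}) fails for every form and every modulus (Theorem \ref{never}). The reason is structural, and no computation is needed.
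\item For sums of two squares and for $q=3,7,23$ the corrected error term is $\Omega(\sqrt x/\log^{3/2}x)$. On the Riemann hypothesis for the relevant quadratic field we find its mean square asymptotically, and we show that Ramanujan's bound for $\theta(x)$ holds for almost all $x$, with nearly a full logarithm to spare (Theorem \ref{theta}).
\end{itemize}

The power saving rests on the zero-free half-planes in the recent preprints \cite{openai,liu}, which we quote. Given these, our argument is the Landau--Selberg--Delange method \cite[II.5]{ten}, carried out in the algebra of a finite monoid in the spirit of \cite{odoni}. The work closest to Theorem \ref{theta} is that of Gorodetsky \cite{goro}, who estimated the contribution of the zeros for almost all $x$ in order to prove a bias for sums of two squares in progressions. Contours with cuts issuing from the zeros were used earlier in \cite{fs,meng}. We do not prove Ramanujan's bound for every individual $x$, even conditionally.

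\section{Some relevant general results}
For a number field $K$, let $\Theta_K\ge1/2$ be the supremum of the real parts of the zeros of $\zeta_K(s)$.

\begin{Thm}{\rm \cite{openai,liu}}.\label{qrh}
If $K$ is abelian over $\mathbb Q$, then $\Theta_K\le 7/8$. For every number field $K$ we have $\Theta_K\le 31/32$.
\end{Thm}
The second constant is the one recorded in \cite{crit}. Any other bounds below $1$ would serve, with the corresponding change in our exponents.

A function $u$ on the primes is {\it Frobenian over $K$} if $K/\mathbb Q$ is a finite Galois extension and, with finitely many exceptions, $u(p)$ depends only on the Frobenius class of $p$. If $u$ takes values in a complex vector space, $\bar u$ denotes the mean of the corresponding class function on ${\rm Gal}(K/\mathbb Q)$. Throughout, $t=\im s$, and $\epsilon>0$ is arbitrarily small and may change from line to line.

\begin{Lem}\label{primes}
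Let $u$ be complex valued and Frobenian over $K$. Then
$$\sum_p\frac{u(p)}{p^s}=\bar u\log\frac{s}{s-1}+R_u(s),$$
where $R_u$ is holomorphic for $\re s>\Theta_K$. For fixed $\sigma>\Theta_K$ we have $R_u(s)=o(\log|t|)$ as $|t|\to\infty$, uniformly for $\re s\ge\sigma$.
\end{Lem}
{\it Proof}. By Artin's induction theorem we may assume that the class function is induced from a character $\psi$ of a cyclic subgroup. Then $\bar u$ is $1$ if $\psi$ is trivial and $0$ otherwise. The prime sum differs from the logarithm of the Hecke $L$-function $L(s,\psi)$ by a Dirichlet series that converges absolutely for $\re s>1/2$.

The product of the $L(s,\psi)$ over the characters of the subgroup is $\zeta_K(s)$, and the factors are entire apart from one simple pole at $s=1$. Hence $(1-1/s)^{\bar u}L(s,\psi)$ is holomorphic and non-zero for $\re s>\Theta_K$, and it has polynomial growth there. Littlewood's argument \cite[\S14.2]{titch} now applies. The Borel--Carath\'eodory theorem bounds the logarithm by $O(\log|t|)$ in each smaller half-plane, and the three circles theorem improves this to $O(\log^{\kappa}|t|)$ with $\kappa=\kappa(\sigma)<1$. \qed\\

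The next lemma goes back to Serre \cite{serre}. It allows us to treat any modular form as if its coefficients were multiplicative.

\begin{Lem}\label{hecke}
Let $f=\sum a(n)e^{2\pi inz}$ be a holomorphic modular form of integral weight $k\ge1$ on $\Gamma_1(N)$, with coefficients in the ring of integers $\mathcal O$ of a number field. Let $\mathfrak m$ be a non-zero ideal of $\mathcal O$. There are a finite commutative monoid $S$, a multiplicative function $h:\mathbb N\to S$ that is Frobenian on the primes, and a map $\lambda:S\to\mathcal O/\mathfrak m$, such that
$$a(n)\equiv\lambda(h(n))\pmod{\mathfrak m}\qquad(n\ge1).$$
Moreover, for a set of primes $p$ of positive density we have $h(p^2)=h(1)$, and $a(pn)\in\mathfrak m$ whenever $p\nmid n$.
\end{Lem}
{\it Proof}. The Hecke operators $T_n$ and the diamond operators $\langle d\rangle$ preserve the forms with coefficients in $\mathcal O$. They generate a commutative ring $\mathbb T$ that is finitely generated as a $\mathbb Z$-module \cite[\S\S12.3--12.4]{di}. Choose a positive integer $m\in\mathfrak m$. Let $S$ be the multiplicative monoid of $\mathbb T/m\mathbb T$, let $h(n)$ be the class of $T_n$, and let $\lambda(T)$ be the coefficient of $e^{2\pi iz}$ in $Tf$, reduced modulo $\mathfrak m$. This gives the congruence.

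The operators $T_p$ and $\langle p\rangle$ with $p\nmid N$ are simultaneously diagonalizable. The ring $\mathbb T'$ they generate therefore embeds in a finite product $\mathcal R$ of rings of integers. If the positive integer $c$ annihilates the torsion of $\mathcal R/\mathbb T'$, then $\mathbb T'\cap mc\mathcal R\subseteq m\mathbb T'$.

For each system of eigenvalues, the eigenvalues of $T_p$ and $p^{k-1}\langle p\rangle$ are the trace and determinant of Frobenius in odd two-dimensional $l$-adic representations \cite[Th\'eor\`emes 4.1, 6.1]{ds}. (For Eisenstein series these are sums of two characters.) Let $K$ be the field cut out by their reductions modulo $mc$. For $p\nmid Nmc$, the classes of $T_p$ and $p^{k-1}\langle p\rangle$ in $S$ then depend only on the Frobenius class of $p$ in $K$.

If that class is the class of complex conjugation, then $T_p\equiv0$ and $p^{k-1}\langle p\rangle\equiv-1$ modulo $m\mathbb T$. Hence $T_{p^2}=T_p^2-p^{k-1}\langle p\rangle\equiv1$. Chebotarev's theorem completes the proof. \qed\\

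For a finite commutative monoid $S$, let $\mathbb C[S]$ be its monoid algebra, with basis $[a]$, $a\in S$. With the $\ell^1$-norm it is a commutative Banach algebra. For $\mu\in\mathbb C[S]$ we put $w^{\mu}=\exp(\mu\log w)$, and we define $1/\Gamma(\mu)$ by the power series of the entire function $1/\Gamma$. Let $\mathcal H(\sigma)$ be the path that runs from $\sigma$ along the lower side of the real axis, circles $s=1$ anticlockwise, and returns to $\sigma$ along the upper side.

\begin{Thm}\label{count}
Let $h:\mathbb N\to S$ be multiplicative, and Frobenian over $K$ on the primes. Let $\mu$ be the mean of $p\mapsto[h(p)]$. Then
\begin{equation}\label{factor}
\mathbf D(s):=\sum_{n=1}^\infty\frac{[h(n)]}{n^s}=(s-1)^{-\mu}\mathbf E(s),
\end{equation}
with $\mathbf E$ holomorphic for $\re s>\Theta_K$. Write $\mathbf E(s)/s=\sum_{j\ge0}e_j(s-1)^j$. For every fixed $\sigma$ with $\Theta_K<\sigma<1$ we have
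\begin{eqnarray}
\sum_{n\le x}[h(n)]&=&\frac1{2\pi i}\int_{\mathcal H(\sigma)}\mathbf D(s)\frac{x^s}{s}\,ds+O(x^{\sigma})\label{hankel}\\
&=&x\sum_{0\le j\le(1-\sigma)\log x}\frac{e_j(\log x)^{\mu-j-1}}{\Gamma(\mu-j)}+O(x^{\sigma}).\label{series}
\end{eqnarray}
\end{Thm}
{\it Proof}. For $\re s>1/2$, the Euler factor of $\mathbf D(s)$ at $p$ multiplied by $\exp(-[h(p)]p^{-s})$ is $1+O(p^{-2\re s})$. Hence
$$\mathbf D(s)=\mathbf H(s)\exp\Big(\sum_p[h(p)]p^{-s}\Big),$$
where $\mathbf H$ is holomorphic for $\re s>1/2$ and bounded in each smaller half-plane. Apply Lemma \ref{primes} to each coordinate of the prime sum. This gives (\ref{factor}). It also gives $\|\mathbf D(s)\|\ll|t|^{\epsilon}$ for $|t|\ge1$ and $\re s\ge\sigma'$, where we fix $\sigma'\in(\Theta_K,\sigma)$.

Perron's formula on the line $\re s=1+1/\log x$, truncated at height $x$, has error $O(\log x)$. Move the contour to $\re s=\sigma'$, going round the cut along $\mathcal H(\sigma')$. The horizontal sides contribute $O(x^{\epsilon})$ and the vertical sides $O(x^{\sigma'+\epsilon})$. The part of $\mathcal H(\sigma')$ to the left of $\sigma$ contributes $O(x^{\sigma})$. This proves (\ref{hankel}).

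For (\ref{series}) put $L=\log x$, $r=1-\sigma$, $J=\lfloor rL\rfloor$ and $w=s-1$, and let the circle in $\mathcal H(\sigma)$ have radius $1/L$. Fix $r'$ with $r<r'<1-\Theta_K$, so that $\|e_j\|\ll (r')^{-j}$. Since $\|\mu\|=1$, we have $\|w^{-\mu}\|\ll\max(|w|,1/|w|)$.

Replace $\mathbf E(s)/s$ by its Taylor polynomial of degree $J$. At a point of the contour with $|w|=u\in[1/L,r]$, this changes the integrand by
$$\ll xL(u/r')^{J+1}e^{-uL}\le x^{\sigma}L(r/r')^{J+1}\ll x^{\sigma},$$
because $u^{J+1}e^{-uL}$ increases on $[0,r]$.

Next extend the contour to $-\infty$. For $j\le J$ the $j$th term changes by
$$\ll\frac{x}{(r')^{j}}\int_r^\infty u^{j+1}e^{-uL}du\ll x^{\sigma}\Big(\frac r{r'}\Big)^j\int_0^\infty(1+v)\big((1+v)e^{-v}\big)^{rL}dv\ll x^{\sigma}\Big(\frac r{r'}\Big)^j.$$
These errors sum to $O(x^\sigma)$. Finally, Hankel's formula $\frac1{2\pi i}\int w^{-z}e^{wL}dw=L^{z-1}/\Gamma(z)$ is an identity between entire functions of $z$, so it holds for $z=\mu-j$. \qed

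\section{Divisibility of tau by an odd prime}
Let $q$ be any odd prime, define $t_n$ as in the introduction, and put $T(s)=\sum t_nn^{-s}$. Let $\delta$ be the density of the primes $p$ with $q\mid\tau(p)$. It equals $1/2$ for $q=3,7,23$, $1/4$ for $q=5$, $1/690$ for $q=691$, and $q/(q^2-1)$ otherwise (see \cite{moree,serre}). Put $\Theta=7/8$ for Ramanujan's five primes and $\Theta=31/32$ for the others.

\begin{Thm}\label{tau}
The function $E(s)=(s-1)^{1-\delta}T(s)$ is holomorphic for $\re s>\Theta$, and positive for real $s>\Theta$. For $\Theta<\sigma<1$ we have
$$\sum_{n\le x}t_n=\int_1^xg(y)\,dy+O(x^{\sigma}),\qquad g(y)=\frac{\sin\pi\delta}{\pi}\int_{\sigma}^1\frac{E(u)\,y^{u-1}}{(1-u)^{1-\delta}}\,du.$$
The same holds for the indicator function of the sums of two squares, with $\delta=1/2$ and $\Theta=7/8$.
\end{Thm}
{\it Proof}. The function $t_n$ is multiplicative with values in $S=\{0,1\}$, and $t_p$ is Frobenian by Lemma \ref{hecke}. For Ramanujan's five primes the classical congruences show that $t_p$ depends only on $p$ modulo $q$ (see \cite[\S\S4--8]{moree}). For sums of two squares it depends only on $p$ modulo $4$. In these cases $K$ may be taken abelian. Thus $\Theta_K\le\Theta$ in every case, by Theorem \ref{qrh}.

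Apply to Theorem \ref{count} the homomorphism $\mathbb C[S]\to\mathbb C$ with $[0]\mapsto0$. It sends $\mu$ to $1-\delta$ and $\mathbf E$ to $E$. For real $s>\Theta$, the function $E(s)$ is a convergent product of positive factors times the exponential of a real number, so it is positive.

As $0<\delta<1$, the circle in (\ref{hankel}) may be shrunk to a point. Since
$$-\im T(u+i0)=\sin(\pi\delta)(1-u)^{\delta-1}E(u),$$
the main term becomes
$$\frac{\sin\pi\delta}{\pi}\int_\sigma^1\frac{E(u)}{(1-u)^{1-\delta}}\,\frac{x^u}{u}\,du=\int_1^xg(y)\,dy+O(1).\eqno\Box$$

\noindent Remark. If we replace $E(u)$ by $E(1)$ and $\sigma$ by $-\infty$, then $g(y)$ becomes $C/\log^{\delta}y$ with $C=E(1)/\Gamma(1-\delta)$. This is exactly Ramanujan's integrand.\\

In particular $g(y)\sim C/\log^\delta y$. On applying Theorem \ref{tau} with a slightly smaller $\sigma$ we obtain the following.

\begin{Cor}
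Let $\Theta<\sigma<1$. As $x\to\infty$ we have $\sum_{x<n\le x+y}t_n\sim Cy/\log^{\delta}x$, uniformly for $x^{\sigma}\le y\le x$.
\end{Cor}

\section{Divisibility of the coefficients of an arbitrary form}
Let $f$, $\mathfrak m$, $S$, $h$ and $\lambda$ be as in Lemma \ref{hecke}. For a set $\mathcal A$ of residue classes modulo $\mathfrak m$, put
$$N(x)=\#\{1\le n\le x:\ a(n)\bmod\mathfrak m\in\mathcal A\}.$$
Let $\ell:\mathbb C[S]\to\mathbb C$ be the linear form with $\ell([a])=1$ if $\lambda(a)\in\mathcal A$ and $\ell([a])=0$ otherwise. Applying $\ell$ to (\ref{series}) and using Theorem \ref{qrh}, we obtain our general formula.

\begin{Thm}\label{forms}
Let $31/32<\sigma<1$, and let $\mu$ and $e_j$ be as in Theorem {\rm\ref{count}}. Then
$$N(x)=x\sum_{0\le j\le(1-\sigma)\log x}\ell\Big(\frac{e_j(\log x)^{\mu-j-1}}{\Gamma(\mu-j)}\Big)+O(x^{\sigma}).$$
\end{Thm}
By the Jordan decomposition, the $j$th term is a finite linear combination of functions $(\log x)^{\nu-j-1}(\log\log x)^i$, where $\nu$ runs over the eigenvalues of multiplication by $\mu$. The implied constant depends on $f$, $\mathfrak m$ and $\sigma$, but the exponent does not depend on $f$ or $\mathfrak m$. On the Riemann hypothesis for $\zeta_K$, every $\sigma\in(1/2,1)$ is admissible.

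We now show that this main term never reduces to Ramanujan's.

\begin{Thm}\label{never}
Suppose that $0\notin\mathcal A$. There are no real numbers $C>0$ and $\delta$ such that $N(x)$ equals the right hand side of {\rm(\ref{claim})} for every $r$.
\end{Thm}
{\it Proof}. Suppose that there are. Almost every integer is exactly divisible by one of the primes in the last part of Lemma \ref{hecke}. So $N(x)=o(x)$, and hence $\delta>0$.

Put $w=s-1$, $D(s)=\ell(\mathbf D(s))$ and $I(s)=\int_2^\infty y^{-s}\log^{-\delta}y\,dy$. Up to an entire function, $I(s)$ equals $\Gamma(1-\delta)w^{\delta-1}$ if $\delta\notin\mathbb Z$, and it equals $(-1)^{\delta}w^{\delta-1}\log w/(\delta-1)!$ if $\delta\in\mathbb Z$. By (\ref{factor}), near $w=0$ the difference $D-CI$ is therefore a finite sum of terms $w^a(\log w)^i\varphi(w)$, with $a\in\mathbb C$ and $\varphi$ holomorphic at $0$.

Our assumption and partial summation show that every derivative of $D-CI$ stays bounded as $w\downarrow0$. Hence, for every $m$, the function $D-CI$ is a polynomial in $w$ plus $O(w^m)$. Expansions in the monomials $w^a(\log w)^i$ are unique, since a non-zero trigonometric polynomial in $\log w$ does not tend to $0$. So only the monomials $1,w,w^2,\ldots$ occur, and $D-CI$ is holomorphic at $s=1$.

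Continue $D-CI$ once anticlockwise round $s=1$. This multiplies $\mathbf D$ by $e^{-2\pi i\mu}$, and it adds $\kappa w^{\delta-1}$ to $I$, where $\kappa\ne0$ because $\delta>0$. As $D-CI$ is unchanged,
$$\sum_{n=1}^\infty\frac{c(n)}{n^s}=C\kappa(s-1)^{\delta-1},\qquad c(n)=\ell\big((e^{-2\pi i\mu}-1)[h(n)]\big).$$
This holds for $s>1$ near $1$, and hence for all $s>1$.

As $s\to\infty$ the left hand side is $c(1)+O(2^{-s})$. This forces $\delta=1$. Then $c(1)\neq0$, and $c(n)=0$ for all $n>1$. But $c(n)$ depends only on $h(n)$, and $h(p^2)=h(1)$ for some prime $p$ by Lemma \ref{hecke}. This is a contradiction. \qed\\

\noindent Remark. The proof uses (\ref{factor}) only near $s=1$, so it does not depend on Theorem \ref{qrh}.

\section{On Ramanujan's second letter to Hardy}
In this section $t_n$ is the indicator function of the sums of two squares, or of the integers with $q\nmid\tau(n)$ for $q=3,7$ or $23$. Let $\chi$ be $\chi_{-4}$ or $\chi_{-q}$ respectively, and put $Z(s)=\zeta(s)L(s,\chi)$. In these four cases $t_p=(1+\chi(p))/2$ for all but one prime.

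The partial sums of these four characters are non-negative, so $Z$ has no zero in $(0,1)$. We will use the theorem of Conrey, Ghosh and Gonek \cite{cgg} that the zeta function of a quadratic field has infinitely many simple zeros in the critical strip.

Write $T(s)=Z(s)^{1/2}G(s)$. The Euler factors of $T$ are quotients of products of terms $1-p^{-js}$ (for the three primes see \cite[\S\S5, 6, 8]{moree}), so they do not vanish for $\re s>0$. With one exception, the Euler factor of $G$ at $p$ is
$$\exp\big(v(p)p^{-2s}+O(p^{-3\re s})\big),\qquad v(p)=t_{p^2}-\frac{t_p+1}{2}.$$
The function $v$ is Frobenian over some field $K$. Its mean $\bar v$ is $1/4$, $-1/4$, $1/4$ and $-1/12$ in the four cases.

By Theorem \ref{qrh} we can fix $\sigma_0\in(1/3,1/2)$ with $2\sigma_0>\Theta_K$. Lemma \ref{primes}, applied at $2s$, shows that $(s-1/2)^{\bar v}G(s)$ is holomorphic and non-zero in an open half-plane containing $\re s\ge\sigma_0$. It also shows, with Cauchy's estimate, that
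\begin{equation}\label{Gbound}
G(s),\ G'(s)\ll(|t|+2)^{\epsilon}
\end{equation}
for $\re s\ge\sigma_0$ and $t$ bounded away from $0$.

The boundary values $T(u+i0)$ thus exist on $[\sigma_0,1]$, apart from at most integrable singularities at $1$ and $1/2$. We define
$$M(x)=-\frac1\pi\int_{\sigma_0}^1\im T(u+i0)\,\frac{x^u}{u}\,du,\qquad\theta(x)=\sum_{n\le x}t_n-M(x).$$
So $M(x)$ is the main term of Theorem \ref{tau}, with the integral continued a little beyond $1/2$. We write $\rho$ for a zero of $Z$ in the critical strip and $\gamma$ for its imaginary part. Sums over $\rho$ run over distinct zeros.

\begin{Thm}\label{theta}
Unconditionally,
\begin{equation}\label{omega}
\theta(x)=\Omega\big(\sqrt x/\log^{3/2}x\big).
\end{equation}
If $Z$ satisfies the Riemann hypothesis, then the following hold.

{\rm (i)} We have $\int_X^{2X}\theta(x)^2dx\ll X^2/\log^3X$, and
$$\lim_{X\to\infty}\frac1{\log X}\int_2^X\Big(\frac{\theta(x)\log^{3/2}x}{\sqrt x}\Big)^2\frac{dx}x=\frac1{4\pi}\sum_\rho\frac{|Z'(\rho)|\,|G(\rho)|^2}{|\rho|^2}.$$
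The sum on the right is finite and positive.

{\rm (ii)} For all $B,\epsilon>0$ we have $\theta(x)\ll\sqrt x(\log x)^{-3/2+\epsilon}$ for all $x\in[X,2X]$ outside a set of measure $O(X/\log^BX)$. For every large $x$, the same bound holds for the mean of $\theta$ over $[x,x+y]$ whenever $x/\log^Bx\le y\le x$.

Conversely, if $\int_X^{2X}\theta(x)^2dx\ll X^{2+\epsilon}$ for every $\epsilon>0$, then every zero $\rho$ of odd order lies on the critical line.
\end{Thm}

Parts (i) and (ii) come from the following explicit formula.

\begin{Lem}\label{explicit}
Assume the Riemann hypothesis for $Z$. There are numbers $a_\rho$ with
$$|a_\rho|=\frac{|Z'(\rho)|^{1/2}|G(\rho)|}{2\sqrt\pi\,|\rho|}\ll|\rho|^{\epsilon-1}$$
for which the following holds. Fix $A\ge4$, let $X$ be large, and put $L=\log X$. Let $Y\in[L^A,2L^A]$ not be the ordinate of a zero, and put $\Phi_Y(y)=\sum_{|\gamma|<Y}a_\rho e^{i\gamma y}$. Then for $X\le x\le 2X$,
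$$\theta(x)=\frac{\sqrt x}{\log^{3/2}x}\Big(\Phi_Y(\log x)+O(L^{-1/2+\epsilon})\Big)+J(x),$$
where $\int_X^{2X}|J(x)|^2dx\ll X^2L^{-A/2}$.
\end{Lem}
{\it Proof}. Cut the half-plane $\re s\ge\sigma_0$ along $[\sigma_0,1]$ and along each segment $[\sigma_0+i\gamma,\rho]$. Then $T$ continues to what remains. Write $a_+=\max(a,0)$. The Riemann hypothesis, the functional equation and Cauchy's estimate give
\begin{equation}\label{lindelof}
Z(s),\ Z'(s),\ Z''(s)\ll(|t|+2)^{2(1/2-\re s)_++\epsilon}
\end{equation}
for $\re s\ge\sigma_0$, away from $s=1$. With (\ref{Gbound}) this gives $T(s)\ll|t|^{(1/2-\re s)_++\epsilon}$ for $|t|\ge1$.

Apply Perron's formula with height $X$. Move the part with $Y\le|t|\le X$ to the line $\re s=c:=1/2+1/L$. Move the part with $|t|\le Y$ to $\re s=\sigma_0$, going round the cuts. The real cut contributes $M(x)$. The truncation, the horizontal sides and the line $\re s=\sigma_0$ contribute
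$$\ll X^{\epsilon}+\sqrt X\,Y^{\epsilon-1}+X^{\sigma_0}Y\ll\sqrt X\,L^{-2}.$$
Hence $\theta(x)=\sum_{|\gamma|<Y}I_\rho(x)+J(x)+O(\sqrt XL^{-2})$, where $I_\rho$ is the contribution of the cut at $\rho$ and
$$J(x)=\frac1{2\pi}\int_{Y\le|t|\le X}\frac{T(c+it)}{c+it}\,x^{c+it}dt.$$
By Plancherel's theorem in the variable $\log x$,
$$\int_X^{2X}|J(x)|^2dx\ll X^{2c+1}\int_Y^\infty t^{\epsilon-2}dt\ll X^2Y^{-1/2}.$$

It remains to evaluate $I_\rho$. If $\rho$ has even order, the boundary values of $T$ on the two sides of the cut agree, and $Z'(\rho)=0$. So $I_\rho=0$, and we put $a_\rho=0$. If $\rho$ has odd order, the boundary values differ in sign, and
$$I_\rho(x)=-\frac1{\pi i}\int_0^{1/2-\sigma_0}T(\rho-u+i0)\,\frac{x^{\rho-u}}{\rho-u}\,du.$$

We need an expansion of the integrand that stays valid when $Z'(\rho)$ is small or zero. Put $W(u)=Z(\rho-u)/u$, with $W(0)=-Z'(\rho)$, and put $U=|\gamma|+2$. The function $W$ is continuous, and it is non-zero for $u>0$. By (\ref{lindelof}),
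$$|W(u)-W(0)|\le\Delta(u):=C_\epsilon\, u\,U^{2u+\epsilon}.$$
We have $T(\rho-u+i0)=\sqrt u\,\sqrt{W(u)}\,G(\rho-u)$ for a continuous branch of $\sqrt W$. We claim that
$$\sqrt{W(u)}-\sqrt{W(0)}\ll\sqrt{\Delta(u)}.$$
If $\Delta(u)<|W(0)|/2$, then, as $\Delta$ is increasing, $W$ stays within $|W(0)|/2$ of $W(0)$ on all of $[0,u]$. The difference is then $\ll\Delta(u)/\sqrt{|W(0)|}\ll\sqrt{\Delta(u)}$. Otherwise both square roots are themselves $\ll\sqrt{\Delta(u)}$. This proves the claim.

Together with (\ref{Gbound}) and (\ref{lindelof}) we get, uniformly in $\rho$,
$$\frac{T(\rho-u+i0)}{\rho-u}=\sqrt u\,\frac{\sqrt{W(0)}\,G(\rho)}{\rho}+O\big(u\,U^{u+\epsilon-1}\big).$$
Since $U\le\sqrt x$ and $\Gamma(3/2)=\sqrt\pi/2$, integration gives
$$I_\rho(x)=\frac{a_\rho x^{\rho}}{\log^{3/2}x}+O\Big(\frac{\sqrt x\,U^{\epsilon-1}}{\log^2x}\Big),\qquad a_\rho=\frac{i\sqrt{W(0)}\,G(\rho)}{2\sqrt\pi\,\rho}.$$
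There are $O(\log(|n|+2))$ zeros with $n\le\gamma<n+1$. The error terms therefore sum to $O(\sqrt X\,Y^{\epsilon}L^{-2})$, and the lemma follows. \qed\\

\noindent{\it Proof of Theorem} \ref{theta}. Assume first the Riemann hypothesis for $Z$.

For (ii), note that $\Phi_Y(y)\ll L^{\epsilon}$ for all $y$. The set of $x\in[X,2X]$ with $|J(x)|>\sqrt XL^{-3/2}$ has measure $O(XL^{3-A/2})$. By the Cauchy--Schwarz inequality, the mean of $|J|$ over $[X,X+y]$ is $O(\sqrt XL^{B/2-A/4})$ for $XL^{-B}\le y\le X$. Taking $A=2B+6$ proves both assertions.

For (i), take $A=8$ and put $\phi(y)=\theta(e^y)y^{3/2}e^{-y/2}$. Lemma \ref{explicit} gives
$$\int_L^{L+\log2}|\phi(y)-\Phi_Y(y)|^2dy\ll L^{-1+\epsilon}.$$
Let $1\le Y_0<Y$. Majorizing the interval by a smooth weight, we have
$$\int_L^{L+\log2}|\Phi_Y(y)-\Phi_{Y_0}(y)|^2dy\ll\sum_{|\gamma|,|\gamma'|\ge Y_0}\frac{|a_\rho a_{\rho'}|}{1+(\gamma-\gamma')^2}\ll Y_0^{-1/2}.$$
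The choice $Y_0=1$ gives the first assertion of (i). For general fixed $Y_0$, the upper mean square of $\phi-\Phi_{Y_0}$ is $O(Y_0^{-1/2})$. The trigonometric polynomial $\Phi_{Y_0}$ has mean square $\sum_{|\gamma|<Y_0}|a_\rho|^2$. Letting $Y_0\to\infty$, we find that $\phi$ has mean square $\sum_\rho|a_\rho|^2<\infty$. This is positive, because $Z$ has a simple zero and $G$ does not vanish there.

We now drop the Riemann hypothesis. Suppose that $\int_X^{2X}\theta(x)^2dx\ll X^{2+\epsilon}$ for every $\epsilon$. For $\re s>1$ we have
\begin{equation}\label{mellin}
\frac{T(s)}s=-\frac1\pi\int_{\sigma_0}^1\frac{\im T(u+i0)}{u(s-u)}\,du+\int_1^\infty\frac{\theta(x)}{x^{s+1}}\,dx.
\end{equation}
The right hand side is holomorphic for $\re s>1/2$, $t\ne0$. In that region $ZG^2=T^2$ and $G\ne0$, so all zeros of $Z$ there have even order. The functional equation now gives the converse statement.

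Finally, suppose that (\ref{omega}) is false, so that $\theta(x)=o(\sqrt x/\log^{3/2}x)$. Let $\rho$ be a simple zero of $Z$. By the converse just proved, $\rho$ lies on the critical line. From $T^2=ZG^2$ we get $|T'(\rho+\eta)|\asymp \eta^{-1/2}$ as $\eta\downarrow0$. On the other hand, (\ref{mellin}) gives
$$T'(\rho+\eta)\ll1+\int_2^\infty\frac{|\theta(x)|\log x}{x^{3/2+\eta}}\,dx=o(\eta^{-1/2}).$$
This contradiction proves (\ref{omega}). \qed\\

\noindent Remark. The range $\sigma_0\le u\le1/2$ contributes $O(\sqrt x/\log^{3/4}x)$ to $M(x)$. So, on the same hypothesis, Ramanujan's bound $O(\sqrt x/\sqrt{\log x})$ holds for almost all $x$ even if the integral defining $M(x)$ is stopped at $u=1/2$.

\begin{thebibliography}{99}
\bibitem{bs} J. Bella\"iche and K. Soundararajan, The number of nonzero coefficients of modular forms (mod $p$), {\it Algebra Number Theory} {\bf 9} (2015), 1825--1856.
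\bibitem{bono} B.C. Berndt and K. Ono, Ramanujan's unpublished manuscript on the partition and tau functions with proofs and commentary, {\it S\'em. Lothar. Combin.} {\bf 42} (1999), Art. B42c.
\bibitem{bera} B.C. Berndt and R.A. Rankin, {\it Ramanujan: Letters and Commentary}, Amer. Math. Soc., 1995.
\bibitem{cgg} J.B. Conrey, A. Ghosh and S.M. Gonek, Simple zeros of the zeta function of a quadratic number field. I, {\it Invent. Math.} {\bf 86} (1986), 563--576.
\bibitem{crit} {\it Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, preprint, arXiv:2612.41354.
\bibitem{ddns} C. David, L. Devin, J. Nam and J. Schlitt, Lemke Oliver and Soundararajan bias for consecutive sums of two squares, {\it Math. Ann.} {\bf 384} (2022).
\bibitem{ds} P. Deligne and J.-P. Serre, Formes modulaires de poids 1, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 7} (1974), 507--530.
\bibitem{di} F. Diamond and J. Im, Modular forms and modular curves, in {\it Seminar on Fermat's Last Theorem}, CMS Conf. Proc. {\bf 17} (1995), 39--133.
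\bibitem{fs} K. Ford and J. Sneed, Chebyshev's bias for products of two primes, {\it Experiment. Math.} {\bf 19} (2010), 385--398.
\bibitem{goro} O. Gorodetsky, Sums of two squares are strongly biased towards quadratic residues, {\it Algebra Number Theory} {\bf 17} (2023), 775--804.
\bibitem{gr} O. Gorodetsky and B. Rodgers, The variance of the number of sums of two squares in $\mathbb F_q[T]$ in short intervals, {\it Amer. J. Math.} {\bf 143} (2021).
\bibitem{liu} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis, preprint, arXiv:2610.26835.
\bibitem{meng} X. Meng, Chebyshev's bias for products of $k$ primes, {\it Algebra Number Theory} {\bf 12} (2018), 305--341.
\bibitem{moree} P. Moree, On some claims in Ramanujan's `unpublished' manuscript on the partition and tau functions, {\it Ramanujan J.} {\bf 8} (2004), 317--330. Section numbers refer to the arXiv version of January 2002.
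\bibitem{odoni} R.W.K. Odoni, Notes on the method of Frobenian functions with applications to Fourier coefficients of modular forms, {\it Banach Center Publ.} {\bf 17} (1985), 371--403.
\bibitem{openai} OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\re s>7/8$, preprint, 30 September 2026, github.com/openai/math.
\bibitem{serre} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, {\it Enseign. Math.} (2) {\bf 22} (1976), 227--260.
\bibitem{shanks} D. Shanks, The second-order term in the asymptotic expansion of $B(x)$, {\it Math. Comp.} {\bf 18} (1964), 75--86.
\bibitem{stanley} G.K. Stanley, Two assertions made by Ramanujan, {\it J. London Math. Soc.} {\bf 3} (1928), 232--237.
\bibitem{ten} G. Tenenbaum, {\it Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.
\bibitem{titch} E.C. Titchmarsh, {\it The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
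\bibitem{watson} G.N. Watson, \"Uber Ramanujansche Kongruenzeigenschaften der Zerf\"allungsanzahlen (I), {\it Math. Z.} {\bf 39} (1935), 712--731.
\end{thebibliography}
\end{document}
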